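\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Epic substructures via a single ultraproduct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{K}$ be a class of first order structures closed under
ultraproducts. A theorem of Campercholi, which for axiomatizable classes goes
back to Bacsich, says that a substructure $\mathbf{A}$ of $\mathbf{B}$ is epic
in $\mathcal{K}$ exactly when each element of $B$ is the value, at a tuple from
$A$, of a function with a primitive positive definition in $\mathcal{K}$. We
give a short proof that uses only the definition of an ultraproduct and the
existence of ultrafilters.
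\end{abstract}

\maketitle

\section{Introduction}

Fix a class $\mathcal{K}$ of structures for a first order language. A
substructure $\mathbf{A}$ of $\mathbf{B}$ is \emph{epic} in $\mathcal{K}$ if
homomorphisms from $\mathbf{B}$ to members of $\mathcal{K}$ are determined by
their restrictions to $A$. For example, $\mathbb{Z}$ is an epic subring of
$\mathbb{Q}$ in the class of commutative rings. To see why, consider the formula
\[
\varphi(x_{1},x_{2},y):=\exists z\,(x_{2}\cdot z=1\wedge x_{1}\cdot z=y).
\]
It holds of $(m,n,m/n)$ in $\mathbb{Q}$, homomorphisms preserve it, and in a
commutative ring it allows at most one $y$ for given $x_{1},x_{2}$. So the
images of $m$ and $n$ determine the image of $m/n$. The main theorem of
Campercholi's paper \cite[Thm.~5]{Cam16} (see also \cite{Cam18}) says that if
$\mathcal{K}$ is closed under ultraproducts, then formulas of this kind account
for every epic substructure. The purpose of this note is to simplify its proof.

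For axiomatizable classes the theorem is due to Bacsich \cite[Thm.~1]{Bac74};
see \cite[Thm.~4.10]{CKM} for its place in the theory of implicit operations.
The proof in \cite{Cam16} first passes to an axiomatizable class. It then builds
two homomorphisms into elementary extensions, joins them by elementary
amalgamation, and ends with the compactness theorem. The simplest earlier proof
that we know, and the closest to ours, is that of Moraschini, Raftery and
Wannenburg \cite[Thm.~3.1, Remarks~3.2 and~3.3]{MRW}. It has two stages. In the
first, $\mathbf{B}$ is presented as a quotient of a term algebra, and by
factoring homomorphisms through this quotient one shows that two copies of a
possibly infinite set of atomic formulas entail an equation. In the second, that
set is made finite by quoting a form of compactness: atomic consequence over a
class closed under ultraproducts is finitary.

The proof below has one stage. If no formula works for an element $b$, then for
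each finite part of the tables of $\mathbf{B}$ there are two maps into a member
of $\mathcal{K}$ that respect that part, agree on $A$ and differ at $b$. The
ultraproduct of these pairs of maps is already a pair of homomorphisms showing
that $\mathbf{A}$ is not epic. Thus there is no need for the term algebra, the
infinitary characterization, or a change of class or language, and no theorem of
model theory is quoted. In particular we use neither the compactness theorem nor
\L o\'s's theorem, and there is no induction on terms or formulas.

The ingredients are not new. As in \cite{MRW}, the defining formula comes from a
finite part of the positive diagram of $\mathbf{B}$. The ultrafilter is the one
from the classical ultraproduct proof of compactness \cite{FMS}, a variant of
which appears in \cite[Thm.~4.3]{MRW}. What we contribute is the shortcut
obtained by applying that construction directly to pairs of maps on $B$.

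Section~\ref{sec:prelim} collects the definitions. In Section~\ref{sec:main} we
prove the theorem, and then read off from the proof its quantifier-free form in
the finite case.

\section{Preliminaries and Notation}\label{sec:prelim}

All structures are for one first order language, which may have any cardinality
and may contain both relation and function symbols. We count constants as
nullary function symbols and equality as a relation symbol. Tuples are finite
and may be empty. A formula is \emph{primitive positive} (p.p.) if it is
obtained from a finite conjunction of atomic formulas by existential
quantification.

\begin{defn}
Let $\mathcal{K}$ be a class of structures.
\begin{itemize}
\item A substructure $\mathbf{A}\leq\mathbf{B}$ is \emph{epic in} $\mathcal{K}$
if any two homomorphisms $g,g':\mathbf{B}\rightarrow\mathbf{C}$ with
$\mathbf{C}\in\mathcal{K}$ and $g|_{A}=g'|_{A}$ are equal. We do not require
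$\mathbf{A}$ or $\mathbf{B}$ to belong to $\mathcal{K}$.
\item A formula $\varphi(\bar{x},\bar{y})$ \emph{defines a function} in
$\mathcal{K}$ if for each $\mathbf{C}\in\mathcal{K}$ and each $\bar{u}$ from $C$
there is at most one $\bar{v}$ with $\mathbf{C}\vDash\varphi(\bar{u},\bar{v})$.
The function may be partial.
\end{itemize}
\end{defn}

Given a structure $\mathbf{B}$, we use its elements as variables, so that any
map $g:B\rightarrow C$ is an assignment in $\mathbf{C}$. A \emph{fact} of
$\mathbf{B}$ is a formula
\[
R(c_{1},\dots,c_{n})\qquad\text{or}\qquad f(c_{1},\dots,c_{n})=c_{0},
\]
with $R$ a relation symbol, $f$ a function symbol and each $c_{j}\in B$, that
holds in $\mathbf{B}$ under the identity assignment. The facts are just the
entries of the tables of $\mathbf{B}$. By definition, $g$ is a homomorphism if
and only if it satisfies all of them.

Let $U$ be an ultrafilter on a set $I$. The \emph{ultraproduct}
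$\prod_{i\in I}\mathbf{C}_{i}/U$ consists of the sequences in
$\prod_{i\in I}C_{i}$, where two sequences are identified if they agree on a set
in $U$. Operations are computed coordinatewise, and a relation holds if it holds
on a set of coordinates in $U$. The only result we quote is the ultrafilter
lemma: a family of subsets of a nonempty set $I$ whose finite intersections are
nonempty is contained in an ultrafilter on $I$.

\section{Main Theorem}\label{sec:main}

\begin{thm}[{\cite[Thm.~5]{Cam16}}]\label{thm:main}
Suppose $\mathcal{K}$ is closed under ultraproducts, and let
$\mathbf{A}\leq\mathbf{B}$. The following are equivalent:
\begin{enumerate}
\item $\mathbf{A}$ is an epic substructure of $\mathbf{B}$ in $\mathcal{K}$.
\item For each $b\in B$ there exist a p.p.\ formula $\varphi(\bar{x},y)$ and a
tuple $\bar{a}$ from $A$ such that
\begin{enumerate}
\item $\varphi(\bar{x},y)$ defines a function in $\mathcal{K}$, and
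\item $\mathbf{B}\vDash\varphi(\bar{a},b)$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Suppose (2) fails for $b$. Then $b\notin A$, since
otherwise the formula $x=y$ would serve. Let $I$ be the set of finite
conjunctions of facts of $\mathbf{B}$.

Write each $\alpha\in I$ as $\alpha(\bar{a},b,\bar{c})$, where $\bar{a}$ and
$\bar{c}$ list without repetition its variables in $A$ and outside $A\cup\{b\}$,
respectively. The p.p.\ formula $\exists\bar{z}\,\alpha(\bar{x},y,\bar{z})$
holds of $(\bar{a},b)$ in $\mathbf{B}$, so it does not define a function in
$\mathcal{K}$. Hence in some $\mathbf{C}_{\alpha}\in\mathcal{K}$ the formula
$\alpha$ has two solutions $(\bar{u},v,\bar{w})$ and $(\bar{u},v',\bar{w}')$
with $v\neq v'$. Extend both assignments to $B$ by sending all remaining
elements to $v$. This gives
\[
\text{maps }g_{\alpha},g'_{\alpha}:B\rightarrow C_{\alpha}
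\text{ that satisfy }\alpha\text{, agree on }A\text{ and differ at }b.
\]

For a fact $\delta$ let
$I_{\delta}:=\{\alpha\in I\mid\delta\text{ is a conjunct of }\alpha\}$. As
$\delta_{1}\wedge\dots\wedge\delta_{n}$ lies in
$I_{\delta_{1}}\cap\dots\cap I_{\delta_{n}}$, some ultrafilter $U$ on $I$
contains every $I_{\delta}$. Put
$\mathbf{C}:=\prod_{\alpha\in I}\mathbf{C}_{\alpha}/U\in\mathcal{K}$, and define
$g,g':B\rightarrow C$ by
\[
g(c):=\langle g_{\alpha}(c)\rangle_{\alpha\in I}/U,\qquad
g'(c):=\langle g'_{\alpha}(c)\rangle_{\alpha\in I}/U.
\]
Each fact $\delta$ is satisfied by $g_{\alpha}$ and $g'_{\alpha}$ for all
$\alpha$ in the set $I_{\delta}\in U$, and so, by the definition of
$\mathbf{C}$, by $g$ and $g'$. Thus $g$ and $g'$ are homomorphisms. They agree
on $A$ and differ at $b$, because this is so in every coordinate. Hence (1)
fails.

(2)$\Rightarrow$(1). Let $g,g':\mathbf{B}\rightarrow\mathbf{C}\in\mathcal{K}$ be
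homomorphisms with $g|_{A}=g'|_{A}$. Given $b\in B$, take $\varphi$ and
$\bar{a}$ as in (2). Homomorphisms preserve p.p.\ formulas, so both $g(b)$ and
$g'(b)$ satisfy $\varphi(g(\bar{a}),y)$ in $\mathbf{C}$. By (a) they are equal.
\end{proof}

The proof treats one element $b$ at a time, and never uses that $A$ is closed
under the operations. So it also proves the known version of the theorem for
Isbell's dominions \cite{Isb66} (cf.\ \cite[Remark~3.3]{MRW}). That is, for any
subset $A\subseteq B$, an element $b$ admits $\varphi$ and $\bar{a}$ as in (2)
if and only if any two homomorphisms from $\mathbf{B}$ to a member of
$\mathcal{K}$ that agree on $A$ also agree at $b$.

\subsection{The finite case}

The quantified variables in the formulas found above stand for elements of
$B\setminus A$. If this set is finite, we can leave them free and define all of
its elements at once.

\begin{cor}\label{cor:finite}
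Suppose $\mathcal{K}$ is closed under ultraproducts, and let
$\mathbf{A}\leq\mathbf{B}$ with $B\setminus A$ consisting of the distinct
elements $b_{1},\dots,b_{m}$, where $m\geq1$. The following are equivalent:
\begin{enumerate}
\item $\mathbf{A}$ is an epic substructure of $\mathbf{B}$ in $\mathcal{K}$.
\item There exist a finite conjunction $\alpha(\bar{x},\bar{y})$ of atomic
formulas and a tuple $\bar{a}$ from $A$ such that
\begin{enumerate}
\item $\alpha(\bar{x},\bar{y})$ defines a function in $\mathcal{K}$, and
\item $\mathbf{B}\vDash\alpha(\bar{a},b_{1},\dots,b_{m})$.
\end{enumerate}
\end{enumerate}
\end{cor}

\begin{proof}
(1)$\Rightarrow$(2). The ultraproduct in the proof of Theorem~\ref{thm:main}
shows that, for $b=b_{j}$, the maps $g_{\alpha},g'_{\alpha}$ cannot exist for
every $\alpha\in I$. So there is $\alpha_{j}\in I$ such that any two maps from
$B$ to a member of $\mathcal{K}$ that satisfy $\alpha_{j}$ and agree on $A$ also
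agree at $b_{j}$. Write $\alpha_{1}\wedge\dots\wedge\alpha_{m}$ as
$\alpha(\bar{a},b_{1},\dots,b_{m})$, where $\bar{a}$ lists its variables in $A$.
Then (b) holds. Two solutions $(\bar{u},\bar{v})$ and $(\bar{u},\bar{v}')$ of
$\alpha$ in a member of $\mathcal{K}$ extend to maps on $B$ that agree on $A$
and satisfy every $\alpha_{j}$. Hence $\bar{v}=\bar{v}'$, which is (a).

(2)$\Rightarrow$(1). Homomorphisms preserve $\alpha$, so by (a) the image of
$\bar{a}$ in a member of $\mathcal{K}$ determines the images of
$b_{1},\dots,b_{m}$.
\end{proof}

The isomorphic copies of finitely many finite structures form a class closed
under ultraproducts. Corollary~\ref{cor:finite} therefore yields the
quantifier-free characterization of \cite[Thm.~7]{Cam16}, which concerns such
classes and finite $\mathbf{B}$.

\end{document}
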